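# Nonlinear stability of the splay state in networks of pulse-coupled neurons, uniformly in the network size

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the splay state of $N$ neurons coupled by $\alpha$-pulses, for a general velocity field and finite coupling strength. We assume the two known linear criteria: a stable mean-field spectrum and the stabilizing sign of the velocity jump at reset. We prove that the splay state then attracts every configuration of bounded entropy within a macroscopic distance that does not depend on $N$, although the spectral gap closes as $1/N^2$. In particular, independent random potentials drawn from the asynchronous distribution converge to it with probability tending to one. The known short-wavelength Floquet spectrum turns out to be the linearization of an entropy production.

## 1 Introduction

A collective regime of a neural network can be observed only if it survives finite perturbations. For the *splay state*, in which identical neurons fire in turn at equal intervals, the theory is mostly linear. Abbott and van Vreeswijk [1] derived the eigenvalue equation of the infinite network, which governs long wavelengths (LW). Short wavelengths (SW) are marginal in that limit and were studied at finite $N$ in [2,3]. For $\alpha$-pulses and a generic velocity field $F$, Olmi, Politi and Torcini [4] obtained the SW Floquet exponent of wavenumber $\varphi$,

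$$
\lambda(\varphi)\simeq-\frac{\gamma}{12N^2}\left(\frac{6}{1-\cos\varphi}-1\right),\qquad \gamma=g\alpha^2\,\frac{F(0)-F(1)}{\mathcal F(0)\mathcal F(1)} \tag{1}
$$

(the notation is recalled in Sec. 2). Other pulses and smoother fields were treated in [5], partly numerically.

These results do not say how large a perturbation may be. The damping in (1) vanishes as $N\to\infty$, so the basin of attraction could shrink to a point. The closest nonlinear results we know concern instantaneous pulses, either for a continuum of oscillators with monotone response [6,7] or for a specially designed response curve [8]. With $\alpha$-pulses, finite networks also have clustered attractors [9].

In this paper we show that the linear criteria of [1] and [4] imply nonlinear stability, uniformly in $N$. The coupling need not be weak and $F$ need not be monotone. The perturbation must be small only macroscopically: every gap between neighbouring neurons may change by an amount comparable to its size.

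The proof combines a frequency-domain bound for the LW modes, an entropy inequality for the SW modes, and an energy estimate which prevents microscopic disorder from reaching large scales. Several tools are borrowed. Firing-time maps are standard [10], and the entropy is the classical logarithmic spacing statistic [11]. Turning a zero-free dispersion relation into a nonlinear estimate is familiar from Landau damping in the Kuramoto model [12]. Pairing a weak energy with a stronger norm is used for weakly damped gradient flows in [13].

Section 2 presents the model and the results. The event-driven map is built in Sec. 3 and the splay state in Sec. 4. Section 5 contains the stability proof and Sec. 6 lists open problems. Two appendices collect technical arguments.

## 2 Model and main results

As in [4], the membrane potentials obey

$$
\dot u_i=F(u_i)+gE(t),\qquad i=1,\dots,N, \tag{2}
$$

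and a neuron that reaches $u=1$ emits a spike and is reset to $u=0$. The spikes, at times $t_0<t_1<\dots$, drive the field through

$$
\dot E=P-\alpha E,\qquad \dot P=-\alpha P+\frac{\alpha^2}{N}\sum_n\delta(t-t_n). \tag{3}
$$

Each spike thus adds $K(t-t_n)/N$ to $E$, where $K(t)=\alpha^2te^{-\alpha t}\mathbf 1_{t>0}$.

We assume that $F\in C^3[0,1]$ is positive and that $g<1$. There is then a unique $T_\infty$ with $g+T_\infty F>0$ and $\int_0^1du/(g+T_\infty F)=1$. This is the period of the infinite network, and we take it as the unit of time. With $\mathcal F=F+g$, the phase $\theta=\int_0^u du'/\mathcal F(u')\in[0,1)$ satisfies

$$
\dot\theta=1+z(\theta)\,\epsilon(t),\qquad \epsilon=E-1,\qquad z=g/\mathcal F. \tag{4}
$$

Writing $z_0=z(0)$ and $z_1=z(1)$, we have $\gamma=\alpha^2(z_1-z_0)$. The mean-field eigenvalues of [1] are the zeros of

$$
\chi(\lambda)=\frac{1-e^{-\lambda}}{\lambda}-\frac{\alpha^2\hat z(\lambda)}{(\lambda+\alpha)^2},\qquad \hat z(\lambda)=\int_0^1z(1-s)e^{-\lambda s}ds. \tag{5}
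$$

Our hypothesis consists of the SW and LW linear criteria.

**(A)** $\gamma>0$, and $\chi$ has no zero with $\operatorname{Re}\lambda\ge0$.

Let $\theta_{(1)}\le\dots\le\theta_{(N)}$ be the ordered phases, and $\Delta_j$ the $N$ gaps between them on the circle $\mathbb R/\mathbb Z$. We define a macroscopic distance and an entropy,

$$
D=\max_j\Big|\theta_{(j)}-\frac jN\Big|+|E-1|+|P-\alpha|,\qquad \mathcal S=-\frac1N\sum_j\log(N\Delta_j). \tag{6}
$$

The entropy is nonnegative, and it is finite exactly when the phases are distinct.

For large $N$ there is a splay state of period $T=1+O(N^{-2})$ (Sec. 4). We put

$$
\tau=T/N,\qquad h_n=t_{n+1}-t_n,\qquad y_n=h_n/\tau-1,\qquad M_n=\frac1N\sum_{j=n}^{n+N-1}y_j^2 .
$$

Constants $c,C>0$, and those implied by $\lesssim$ and $O(\cdot)$, depend only on $F,g,\alpha$.

**Theorem 1.** *Assume (A). For every $L\ge0$ and $\eta>0$ there are $\delta>0$ and $N_0$ with the following property. If $N\ge N_0$, $\mathcal S(0)\le L$ and $D(0)\le\delta$, then:*

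*(i) $D(t)\le\eta$ for all $t\ge0$;*

*(ii) for all $t\geq 0$,*
$$
\int_0^t(E-1)^2ds\le C(1+L)+\frac{Ct}{N^4},\qquad\text{and}\qquad \sum_{k\ge0}M_{kN}\le C(1+L)N^2;
$$

*(iii) with $t_*=C(1+L)N^3$, we have $|y_n|\le e^{-c(t_n-t_*)/N^2}$ whenever $t_n\ge t_*$. In particular $t_n-n\tau$ has a limit, so the network converges to the splay state.*

By (ii), the field relaxes in time average at a rate independent of $N$, while the individual intervals relax in mean square on the scale $N^2$. The rate in (iii) has the order given by (1). Some microscopic condition such as $\mathcal S<\infty$ is necessary, because coincident neurons never separate.

**Corollary 2.** *Assume (A) and let $A\ge1$. There is $\delta>0$ with the following property. Let the initial phases be independent, with a density bounded by $A$ whose distribution function is within $\delta$ of the uniform one, and let $|E(0)-1|+|P(0)-\alpha|\le\delta$. Then the network converges to the splay state with probability tending to one as $N\to\infty$.*

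Hypothesis (A) can be met at any coupling strength.

**Proposition 3.** *If $F$ is nonconstant and $gF'\le0$, with $g\neq0$, then (A) holds for all sufficiently small $\alpha$.*

This covers excitatory leaky integrate-and-fire networks for every $0<g<1$. It also covers increasing $F$ with any $g<0$. The statement in the arXiv version of [4] that inhibition always destabilizes therefore fails for such fields, in agreement with the sign rule in [5].

## 3 Event driven map

Consider a probe neuron in a given field $\epsilon$ that is small in $W^{1,\infty}(t-2,t)$. Extend $z$ to a $C^3$ function on $\mathbb R$, solve (4) backwards from $\theta(t)=1$, and let $\Lambda(t)$ be the time at which $\theta=0$.

All neurons obey the same scalar equation, so their cyclic order is preserved while the field is small. Hence

$$
t_{n-N}=\Lambda(t_n),\qquad n\ge N. \tag{7}
$$

The variational equation gives

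$$
\Lambda'(t)=\frac{1+z_1\epsilon(t)}{1+z_0\epsilon(\Lambda)}\,V(t),\qquad V(t)=\exp\Big(-\int_\Lambda^tz'(\theta)\epsilon\,ds\Big). \tag{8}
$$

**Lemma 1.** *Let the fields be small in $W^{1,\infty}$, with all norms taken on $[t-2,t]$.*

*(a) We have $|t-\Lambda-1|\lesssim\|\epsilon\|_{L^1}$ and $|V-1|+|V'|\lesssim\|\epsilon\|_\infty$. Also $|\Lambda'-1|\lesssim|\epsilon(t)|+|\epsilon(\Lambda)|+\|\epsilon\|_{L^1}$.*

*(b) $\Lambda(t)$, $V(t)$ and $V'(t)$ are Lipschitz functions of the field in the sup norm.*

*(c) Replacing $\epsilon$ by $\epsilon+w$ changes $t-\Lambda(t)$ by*
$$
-\int_0^1z(1-s)w(t-s)\,ds+O\big((\|\epsilon\|_\infty+\|w\|_{L^1})\|w\|_\infty\big).
$$

*Proof.* We have $t-\Lambda=1-\int_\Lambda^tz(\theta)\epsilon\,ds$ and

$$
-\frac{V'}{V}=z'(1)\epsilon(t)-z'(0)\epsilon(\Lambda)\Lambda'+\int_\Lambda^tz''(\theta)\,\partial_t\theta\;\epsilon\,ds,
$$

where $\partial_t\theta(s)=-(1+z_1\epsilon(t))\exp(-\int_s^tz'\epsilon)$. These formulas, (8) and Gronwall's inequality give (a) and (b).

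The derivative of $t-\Lambda$ in the direction $w$ is

$$
-\frac{1}{1+z_0\epsilon(\Lambda)}\int_\Lambda^tz(\theta(s))\,e^{-\int_\Lambda^sz'\epsilon}\,w(s)\,ds .
$$

Compared with zero field, the kernel changes by $O(\|\epsilon\|_\infty)$ and the lower endpoint by $O(\|\epsilon\|_{L^1})$. Integrating along the segment from $\epsilon$ to $\epsilon+w$ gives (c). ∎

## 4 Splay state solution

For a two-sided spike train let $\mu=\frac1N\sum_n\delta_{t_n}$. On $I_n=[t_n,t_{n+1})$ define the instantaneous rate $\nu$ and the ripple $q$ by

$$
\nu=\frac1{Nh_n},\qquad q(t)=\frac{(t-t_n)(t_{n+1}-t)}{2Nh_n}.
$$

Then $\mu=\nu+q''$. If $K_j$ denotes the $j$-th derivative of $K$ on $t>0$, it follows that

$$
K*\mu=K*\nu+\alpha^2q+K_2*q. \tag{9}
$$

A star marks quantities of the regular train $t_n=n\tau$. For this train $|q^*|\lesssim N^{-2}$, $|q^{*\prime}|\lesssim N^{-1}$, and $q^*$ has mean $\tau/(12N)$. Its field is $\epsilon^*=1/T-1+O(N^{-2})$.

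The regular train is a solution when $-\Lambda^*(0)=T$. By Lemma 1(c), this equation reads

$$
\chi(0)(T-1)=O\big((T-1)^2+N^{-2}\big).
$$

Since $\chi(0)\ne0$, the intermediate value theorem gives a solution $T=1+O(N^{-2})$, which we fix. By Lemma 1(a),

$$
|\epsilon^*|+|V^*-1|+|V^{*\prime}|\lesssim N^{-2}. \tag{10}
$$

## 5 Nonlinear stability analysis

### 5.1 Setting

Let $E_n,P_n$ be the field variables just after spike $n$, and $E^*,P^*$ their splay values. With $\Phi(y)=y-\log(1+y)$, define

$$
d_n=\max_{0\le j\le N}|t_{n+j}-t_n-j\tau|+|E_n-E^*|+|P_n-P^*|,
$$
$$
S_n=\frac1N\sum_{j=n}^{n+N-1}\Phi(y_j),\qquad \beta_n=\frac1N\sum_{j=n}^{n+N-1}|y_j| .
$$

For small $d_n$ we have $\beta_n\le3$. The inequality $\Phi(y)\ge y^2/(2+2|y|)$ and Cauchy–Schwarz then give

$$
\beta_n^2\le8S_n. \tag{11}
$$

The next lemma is proved in Appendix B.

**Lemma 2.** *Let $N$ be large and the phases distinct. If $D(t)\le\delta$ with $\delta$ small, then $D\lesssim\delta+1/N$ on $[t,t+4]$, and $d_n\lesssim\delta+1/N$ for $t_n\in[t,t+2]$. If $d_n$ is small, then $D(t_n)\lesssim d_n+1/N$. If $D(0)$ is small, then $S_0\le\mathcal S(0)+C$.*

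Up to the end of Sec. 5.4 we put $t_0=0$ and make the following a priori assumption, with $\eta$ small.

**(B)** $N\ge\eta^{-2}$, and $d_n\le\eta$ for $0\le n\le m$.

Set $b=t_{m+N}$, and extend the train to the past by $t_n=n\tau$ for $n<0$. Choose $x^-=O(d_0)$, affine on $[-1,0]$ and zero elsewhere, so that $E=K*(\mu+x^-)$ for $t\ge0$. This amounts to two linear conditions, which match $E_0$ and $P_0$. Define

$$
x=\nu-1/T+x^-,\qquad x_j=(\partial_t+\alpha)^{-j}x,
$$

with causal inverses. By (9),

$$
\epsilon=1/T-1+\alpha^2x_2+\alpha^2q+K_2*q, \tag{12}
$$

and we use this formula to define $\epsilon$ for $t<0$ as well.

We write $\|\cdot\|$ for the $L^2$ norm on $(-\infty,b]$. The intervals $[b-k-1,b-k]$, $k\ge0$, are called *windows*, and $\|w\|_\diamond^2$ is the sum of $\sup|w|^2$ over all windows. Both norms are restricted to where the function is defined. The quantities to be estimated are

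$$
X^2=\|x_1\|^2+\frac1{12TN}\sum_{n=0}^{m+N-1}(h_n-\tau)^2,\qquad H=\sup_{t\le b}\|x_2\|_{L^2(t-1,t)} .
$$

We also put $H_N=H+N^{-1/2}$ and $\Xi=\|x_2\|_\diamond+N^{-1/2}X$.

Three consequences of (B) will be used repeatedly.

- $|x_1|$, $|x_2|$, $|\epsilon|$, $|\dot\epsilon|$, $h_n$ and $H_N$ are $O(\eta)$.
- On $(-\infty,t_N]$, $x_1$ and $x_2$ are $O(d_0)$.
- On each window, $\int\nu$ and $\frac1N\sum(1+|y_n|)$ are bounded.

Since $\|x_4\|_{H^3}\lesssim X$, interpolation on each window gives $\Xi\lesssim X$ and, for every $\kappa>0$,

$$
\|x_2\|_\diamond\le\kappa X+C_\kappa\|x_4\|. \tag{13}
$$

To obtain exact convergence, all errors must vanish at the splay state. We therefore compare with it at matching phase. Let $\phi$ be the piecewise affine map with $\phi(t_n)=n\tau$.

**Lemma 3.** *There is a function $\xi\geq0$ with $\|\xi\|_\diamond\lesssim X$ such that the following holds. For $0\le t\le b$, $r=t-\phi(t)$ and $s\in[t-2,t]$, the differences*
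$$
q(s)-q^*(s-r),\qquad (K_j*q)(s)-(K_j*q^*)(s-r)\quad(j=2,3)
$$
*are $O(N^{-1/2}\xi(t))$.*

The proof is in Appendix B. With (12), the lemma gives

$$
\epsilon(s)-\epsilon^*(s-r)=\alpha^2x_2(s)+O(N^{-1/2}\xi(t)). \tag{14}
$$

Put $e=\epsilon-\epsilon^*\circ\phi$ on $[0,b]$ and $v=V-V^*\circ\phi$ on $[t_N,b]$. By (14) and Lemma 1(b),

$$
\|e\|_\diamond+\|v\|_\diamond+\|V'-V^{*\prime}\circ\phi\|_\diamond\lesssim\Xi. \tag{15}
$$

Let $\sigma$ be the piecewise affine function with $\sigma(t_n)=t_n-t_{n-N}-T$. The map $\ell(t)=t-T-\sigma(t)$ sends $I_n$ onto $I_{n-N}$, so

$$
\nu(\ell(t))\,\ell'(t)=\nu(t),\qquad \int_{\ell(t)}^t\nu=1. \tag{16}
$$

We have $\sigma=0$ for $t\le0$ and $|\sigma|\le d_0$ for $t\le t_N$. On $[t_N,b]$, $\sigma'$ is the average of $1-\Lambda'$ over each $I_n$. Since $|\epsilon|\le\alpha^2|x_2|+C/N$, Lemma 1(a) gives on this interval

$$
|t-1-\ell(t)|\lesssim H_N,\qquad|\sigma'|\le\tfrac12,\qquad\|\sigma'\|_{L^2(\text{window})}\lesssim H_N. \tag{17}
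$$

The linear approximation of $\sigma$ is

$$
\sigma_L(t)=-\alpha^2\int_0^1z(1-s)x_2(t-s)\,ds .
$$

Apply Lemma 1(c) to the field $\epsilon^*(\cdot-r)$ with $w=\alpha^2x_2$, and treat the remainder in (14) by Lemma 1(b). For $n\ge N$ this gives

$$
|\sigma(t_n)-\sigma_L(t_n)|\le\rho(t_n),\qquad\text{with }\ \|\rho\|_\diamond\lesssim H_NX. \tag{18}
$$

Thus on $I_n$ the difference $\sigma-\sigma_L$ is bounded by the two nodal errors plus $\int_{I_n}|\sigma_L'|$. On a window, the $L^2$ norm of $\sigma_L'$ is bounded by that of $x_2$ on this window and the preceding one.

### 5.2 Long wavelengths

**Proposition 4.** *Under (A) and (B),*
$$
\|x_4\|+\|x_2-x_2(\cdot-1)\|\lesssim d_0+H_NX .
$$

*Proof.* Let $f(t)=\int_{t-1}^tx+\sigma_L(t)$ and $f_1=(\partial_t+\alpha)^{-1}f$. Setting $x=0$ after $b$, the Laplace transforms satisfy $\hat f=\chi\hat x$. Appendix A shows that

$$
|\chi(\lambda)|\ge c|\lambda+\alpha|^{-3}\qquad(\operatorname{Re}\lambda\ge0). \tag{19}
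$$

The transfer functions from $f_1$ to $x_4$ and to $x_2-x_2(\cdot-1)$ are

$$
\frac1{(\lambda+\alpha)^3\chi},\qquad \frac{1-e^{-\lambda}}{(\lambda+\alpha)\chi}=\frac{\lambda}{\lambda+\alpha}+\frac{\alpha^2\lambda\hat z}{(\lambda+\alpha)^3\chi}.
$$

Both are bounded and holomorphic in the right half-plane. By the Paley–Wiener theorem they define causal bounded operators on $L^2$. It thus suffices to prove $\|f_1\|\lesssim d_0+H_NX$.

For $t\le t_N$, $f$ is $O(d_0)$ and is supported in $[-1,t_N]$. For $t\ge t_N$, (16) gives $\int_{\ell(t)}^tx=-\sigma/T$. With $G(t)=\int_{\ell(t)}^{t-1}x_1$, we obtain

$$
f=(\sigma_L-\sigma/T)-(G'+\alpha G)+\sigma'\,x_1\circ\ell .
$$

The middle term contributes $-G(t)+G(t_N)e^{-\alpha(t-t_N)}$ to $f_1$. Here $G(t_N)=O(d_0)$, and $\|G\|\lesssim H_NX$ by (17).

The contribution of each other term is bounded by the $\ell^2$ norm of its $L^1$ norms on the windows. For the last term this is $O(H_NX)$, by (17) and Cauchy–Schwarz.

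For the first term, (18) and $T=1+O(N^{-2})$ leave only $\sum h_n\int_{I_n}|\sigma_L'|$ to be estimated on each window. The intervals with $h_n\le2\tau$ contribute $O(X/N)$ in all. If $h_n>2\tau$, then $\dot x_1=x-\alpha x_1\le-1/4$ on $I_n$, so $h_n^3\lesssim\int_{I_n}x_1^2$. By Cauchy–Schwarz, these intervals contribute $O(HX)$. ∎

### 5.3 Short wavelengths

**Proposition 5.** *Assume (A) and let $\kappa>0$. If (B) holds with $\eta$ small enough in terms of $\kappa$, then*

$$
S_m+(\gamma-\kappa)X^2\le S_0+\kappa(\beta_0^2+\beta_m^2)+C_\kappa d_0^2. \tag{20}
$$

*Proof.* An overline with index $n$ denotes the average over $I_n$. Sums run over $N\le n<m+N$ unless indicated. Put $\Theta=X+d_0+\beta_0+\beta_m$.

*Step 1: convexity.* Let $a_n=1-h_{n-N}/h_n$, so that $y_n-y_{n-N}=(1+y_n)a_n$. Since $\Phi$ is convex and $\Phi'(y)=y/(1+y)$,

$$
S_m-S_0\le\frac1N\sum y_na_n. \tag{21}
$$

*Step 2: the change of one interval.* Multiply (8) by $1+z_0\epsilon(\Lambda)$ and average over $I_n$. This gives the exact identity

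$$
(1-a_n)(1+z_0\bar\epsilon_{n-N})=\overline{[(1+z_1\epsilon)V]}_n .
$$

The splay state satisfies it with $a_n=0$. Subtract the two identities and use (10). With $p_n=\sup_{I_n\cup I_{n-N}}|e|+\sup_{I_n}|v|$, we get $|a_n|\lesssim p_n$ and

$$
a_n=z_0\bar e_{n-N}-z_1\bar e_n-\bar v_n+O(p_n^2+N^{-2}p_n).
$$

By (15), $\frac1N\sum(1+|y_n|)p_n^2\lesssim\Xi^2$, and $N^{-3}\sum|y_n|p_n\lesssim X\Xi$. Replacing $y_n\bar e_{n-N}$ by $y_{n-N}\bar e_{n-N}$ in (21) also costs $O(\Xi^2)$.

Completing the sums over the first and last $N$ intervals costs $O((\beta_0+\beta_m)\Xi)$. Hence

$$
S_m-S_0\le-(z_1-z_0)Q-\frac1N\sum y_n\bar v_n+O(\Xi\Theta),\qquad Q=\frac1N\sum_{n=0}^{m+N-1}y_n\bar e_n. \tag{22}
$$

*Step 3: smooth terms are negligible.* On $I_n$ we have $x=-y_n/(Nh_n)$. Thus $y_n\bar w_n/N=-\int_{I_n}xw$ for any function $w$. Moreover $|x_1(0)|+|x_1(t_N)|\lesssim d_0$. Integrating $\dot x_1=x-\alpha x_1$ from $t$ to $b$, and averaging over $t\in[t_m,b]$, gives $|x_1(b)|\lesssim X+\beta_m$.

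Let $w$ be Lipschitz on $[t_i,b]$, with $i=0$ or $i=N$. Let $w^*$ be $\tau$-periodic with $|w^{*\prime}|\lesssim N^{-2}$, and suppose that

$$
\|w-w^*\circ\phi\|_\diamond+\|w'-w^{*\prime}\circ\phi\|_\diamond\lesssim\Xi .
$$

We claim that

$$
\frac1N\sum_{n=i}^{m+N-1}y_n\,\overline{(w-w^*\circ\phi)}_n=O(\Xi\Theta). \tag{23}
$$

Define $\tilde w=w-w^*\circ\phi-y_n(w^*\circ\phi-w^*(0))$ on $I_n$. The added term vanishes at spike times and is $O(N^{-3}|y_n|)$. Hence $\tilde w$ is continuous, $\|\tilde w\|_\diamond\lesssim\Xi$, and the added term changes (23) by $O(X^2/N)$.

Since $\phi'=1/(1+y_n)$, we have $\tilde w'=w'-w^{*\prime}\circ\phi$. Integrating $\int(\dot x_1+\alpha x_1)\tilde w$ by parts now proves (23).

The claim applies to $w=V$, by (10) and (15). It also applies to $w=K_2*q$, by Lemma 3, because $w'=K_2(0)q+K_3*q$.

*Step 4: the main term.* On $I_n$ we have $q=(1+y_n)\,q^*\circ\phi$. So (12) gives

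$$
e=\alpha^2x_2+\alpha^2y_n\,q^*\circ\phi+\big[K_2*q-(K_2*q^*)\circ\phi\big].
$$

By (23), the bracket contributes $O(\Xi\Theta)$ to $Q$. The second term contributes exactly $\frac{\alpha^2}{12TN}\sum_{n=0}^{m+N-1}(h_n-\tau)^2$. The first contributes $\alpha^2$ times

$$
-\int_0^bx\,x_2=\int_0^bx_1^2-2\alpha\int_0^bx_1x_2-\big[x_1x_2\big]_0^b .
$$

Therefore $Q=\alpha^2X^2+O(\Xi\Theta+d_0^2)$, and (22) becomes

$$
S_m-S_0+\gamma X^2\le C(\Xi\Theta+d_0^2).
$$

By (13), Proposition 4 and $H_N\lesssim\eta$, for any $\kappa'>0$ we have $\Xi\le\kappa'X+C_{\kappa'}d_0$ once $\eta$ is small. Young's inequality gives (20). ∎

The connection with (1) is as follows. For a small mode $y_n\propto\cos\varphi n$, the entropy is $\langle y^2\rangle/2$ to leading order. The two terms of $X^2$ add up, per unit time, to

$$
\frac{\langle y^2\rangle}{N^2}\left[\frac{2+\cos\varphi}{6(1-\cos\varphi)}+\frac1{12}\right]=\frac{\langle y^2\rangle}{12N^2}\left(\frac6{1-\cos\varphi}-1\right).
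$$

The entropy production $\gamma X^2$ thus reduces to the spectrum of [4].

### 5.4 Control of the macroscopic distance

Inequality (20) does not by itself preserve (B) when $S_0$ is of order one. The following estimate uses the sign of $\gamma$ a second time.

**Proposition 6.** *Assume (A). There is $X_0>0$ such that, if (B) holds with $\eta$ small and $X\le X_0$, then*
$$
d_n\le C(d_0+N^{-1/2})^{2/5}\qquad(0\le n\le m+1).
$$

*Proof.* Fix $b'\in[0,b]$. Put $k(t)=te^{-\alpha t}$ and $\psi(s)=\int_s^{b'}k(t-s)x_2(t)\,dt$, with $\psi=0$ for $s>b'$. Then $\|\psi\|_\infty\lesssim H$ and $\|\psi''\|_\infty\lesssim\eta$. Unmarked integrals in this proof are over $(-\infty,b']$.

*Step 1: energy balance.* We have

$$
\int_{b'-T}^{b'}x_2^2=\int\big(x_2^2-x_2(\cdot-T)^2\big)\le2\int x_2\big(x_2-x_2(\cdot-T)\big)=2\int\psi\,\big(x-x(\cdot-T)\big).
$$

The part $x^-$ contributes $O(d_0H)$. In the term with $\nu(t-T)$, substitute $t=s-\sigma(s)$ and use (16). The interval left over at the upper end has length at most $|\sigma(b')|\lesssim H_N+d_0$, and $|\psi|\lesssim\eta\,\sigma(b')^2$ there. Taylor's formula for $\psi(s)-\psi(s-\sigma)$ then gives

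$$
\int_{b'-T}^{b'}x_2^2\le2\int(\sigma\psi'+C\eta\sigma^2)\,\nu+C\eta(H_N+d_0)^2+Cd_0H. \tag{24}
$$

*Step 2: the sign of the leading term.* Insert $x_2=(\partial_t+\alpha)^2x_4$ into the definitions of $\sigma_L$ and $\psi$, and integrate by parts twice. This yields

$$
\sigma_L=-\gamma x_3-\alpha^2z_0\big(x_3-x_3(\cdot-1)\big)+B_1,\qquad \psi'=x_3+B_2 .
$$

Here $B_1$ is the convolution of $x_4$ with a fixed finite measure on $[0,1]$, and

$$
B_2(s)=3\alpha x_4(s)+4\alpha\int_s^{b'}k''(t-s)x_4(t)\,dt+R(s).
$$

The boundary term $R$ is $e^{-\alpha(b'-s)}$ times an affine function of $b'-s$, with coefficients $O(|x_4(b')|+|x_4'(b')|)$.

Thus $\psi'=-\sigma/\gamma+B$, where $B$ is a linear combination of $\sigma-\sigma_L$, $x_3-x_3(\cdot-1)$, $B_1$ and $B_2$. Since $\gamma>0$, for small $\eta$ we have

$$
\sigma\psi'+C\eta\sigma^2\le\gamma B^2/2 .
$$

*Step 3: the remainders.* Let $Z=d_0+H_NX$. By (18), the bound following it, and the bounds on $(-\infty,t_N]$,

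$$
\int(\sigma-\sigma_L)^2\nu\lesssim d_0^2+\|\rho\|_\diamond^2+N^{-1}\|\sigma_L'\|^2\lesssim Z^2 .
$$

By Proposition 4, $x_3-x_3(\cdot-1)$ is $O(Z)$ in $H^1$. Its square therefore also has $\nu$-integral $O(Z^2)$.

Next, $\|x_4\|_{W^{1,\infty}}\lesssim H$. Interpolation on $[b'-1,b']$ gives $|x_4(b')|+|x_4'(b')|\le\kappa H+C_\kappa\|x_4\|$. For $i=1,2$ it follows that

$$
\|B_i\|_{W^{1,\infty}}\lesssim H,\qquad \|B_i\|\lesssim\kappa H+C_\kappa Z .
$$

Write $\nu=1/T+x-x^-$ and integrate $x=\dot x_1+\alpha x_1$ by parts:

$$
\int B_i^2\nu\lesssim\|B_i\|^2+|x_1(b')|H^2+XH\|B_i\|\lesssim(\kappa^2+\eta+X^2)H^2+C_\kappa Z^2 .
$$

Insert these bounds in (24) and take the supremum over $b'$. Choosing first $\kappa$, and then $\eta$ and $X_0$, small, we obtain $H\lesssim d_0+N^{-1/2}$.

*Step 4: back to spike times.* Since $\nu\ge0$, we have $\dot x_1\ge-C$. Suppose $|x_1(t)|=p$ at some $t\le b-1/4$. Then $x_1$ keeps its sign, with modulus at least $p/2$, on an adjacent interval of length $cp$. There $e^{\alpha(s-t)}x_2(s)$ is monotone with slope of modulus at least $cp$, so $H^2\ge cp^5$.

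Hence $|x_1|\lesssim H^{2/5}$ up to time $b-1/4$. We have $t_{n+j}-t_n-j\tau=-T\int_{t_n}^{t_{n+j}}x$, and the ripple terms in (12) are $O(1/N)$ together with their derivatives. So $d_n\lesssim H^{2/5}+1/N$ whenever $t_{n+N}\le b-1/4$.

The remaining indices $n\le m+1$ are covered by Lemma 2, started from the last such index, or from $n=0$ if there is none. ∎

### 5.5 Proof of the main results

*Proof of Theorem 1.* By Lemma 2, $S_0\le L+C$ and $d_0\lesssim\delta+1/N$.

Put $\vartheta=\gamma X_0^2/6$ and $\kappa=\min(\gamma/2,1/16,\vartheta/18)$. Decrease $\eta$ so that Propositions 5 and 6 apply and $C_\kappa\eta^2\le\vartheta$. Since $\beta_n\le3$, under (B) inequality (20) gives

$$
\tfrac\gamma2X^2\le S_0-S_m+2\vartheta .
$$

Thus $X\le X_0$ as long as $S_m\ge S_0-\vartheta$.

Let $\omega(d)=C(d+N^{-1/2})^{2/5}$, with $C\geq1$ as in Proposition 6, and suppose $\omega(d_0)\le\eta$. By induction on $m$, we have $d_n\le\omega(d_0)$ up to and including the first index at which $S_n<S_0-\vartheta$. At that index we restart the argument.

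The entropy is nonnegative, so there are at most $(L+C)/\vartheta$ restarts. Choose $\delta$ and $1/N_0$ so small that the corresponding finitely many iterates of $\omega$ stay below $\eta$. Then (B) holds for every $m$. Lemma 2 gives (i), after renaming $\eta$.

Now let $\mathcal L_n=S_n+d_n^2$. Apply (20) and (11) starting from any index $n$. For all $n'\ge n$,

$$
S_{n'}+X^2\lesssim\mathcal L_n, \tag{25}
$$

where $X$ refers to the trajectory started at spike $n$. Since $\mathcal L_0\lesssim1+L$, the definition of $X$ together with (10) and (15) gives (ii).

By (3), the deviation $(E_j-E^*,P_j-P^*)$ decays exponentially in time and receives an input $O(|h_j-\tau|)$ at spike $j$. Hence, for $n+kN\le n'<n+(k+1)N$,

$$
d_{n'}\lesssim e^{-ck}d_n+\sum_{j=0}^{k+1}e^{-c(k-j)}\beta_{n+jN}.
$$

Combining this with (11), (25) and $\beta^2\le M$, we find

$$
\sup_{n'\ge n}\mathcal L_{n'}\le C\mathcal L_n,\qquad \sum_{k\ge0}\big(M_{n+kN}+d_{n+kN}^2\big)\le CN^2\mathcal L_n. \tag{26}
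$$

Fix a small constant $c_1$. By the second bound, there is $k\lesssim(1+L)N^3$ with $M_{kN}+d_{kN}^2\le c_1/N$. In that period all $|y_j|\le1/2$, so $\mathcal L_{kN}\le c_1/N$.

The first bound then gives $\Phi(y_j)\le Cc_1$, and hence $|y_j|\le1/2$, at all later times. From then on $\mathcal L_n$ is comparable to $M_n+d_n^2$. So (26) shows that $\mathcal L$ is permanently halved within every $CN^2$ periods. Since $y_n^2\le3N\mathcal L_n$, (iii) follows. ∎

*Proof of Corollary 2.* Applying the distribution function to the phases produces independent uniform points on the circle, whose gaps satisfy $\Delta_j'\le A\Delta_j$. Up to labelling, the $\Delta_j'$ are independent exponential variables divided by their sum.

By the law of large numbers, $-\frac1N\sum\log(N\Delta'_j)$ tends in probability to Euler's constant, which is less than 1. Thus $\mathcal S(0)\le\log A+1$ with probability tending to one. By the Glivenko–Cantelli theorem, also $D(0)\le3\delta$ with probability tending to one. Theorem 1 applies for small $\delta$. ∎

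## 6 Conclusions

Together with the mean-field criterion, the sign of the velocity jump found in [4] controls finite perturbations as well as infinitesimal ones. For any fixed entropy bound, the basin of the splay state keeps a macroscopic size as $N\to\infty$. The proof of Theorem 1 uses only (3) and (4), so it applies to any $C^3$ phase response curve satisfying (A).

Several questions remain open. Our $\delta$ depends on $L$ and is not optimized, and we do not know whether this dependence can be removed. The waiting time $N^3$ in (iii) is only an upper bound. Continuous velocity fields, for which $\gamma=0$, and other pulse shapes would require a different entropy production.

## Appendix A: The characteristic function

Integration by parts gives

$$
\lambda\hat z(\lambda)=z_1-z_0e^{-\lambda}-\int_0^1z'(1-s)e^{-\lambda s}ds. \tag{27}
$$

*Proof of (19).* On bounded sets the estimate follows from (A). For large $|\lambda|$ with $\operatorname{Re}\lambda\ge0$,

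$$
\lambda\chi=1-e^{-\lambda}-\alpha^2\lambda^{-2}(z_1-z_0e^{-\lambda})+O(|\lambda|^{-3}).
$$

If $|1-e^{-\lambda}|\ge C_1|\lambda|^{-2}$ with $C_1$ large, the first term dominates. Otherwise $e^{-\lambda}=1+O(|\lambda|^{-2})$, and so $\operatorname{Re}\lambda=O(|\lambda|^{-2})$. Since $\operatorname{Re}(1-e^{-\lambda})\ge0$, we get $\operatorname{Re}(\lambda\chi)\ge(\gamma+o(1))|\lambda|^{-2}$. ∎

*Proof of Proposition 3.* We have $z'=-gF'/\mathcal F\ge0$, and $z'$ is not identically zero, so $\gamma>0$. Also $z=g/(F+g)<1$. Suppose that $\chi$ has zeros $\lambda$ with $\operatorname{Re}\lambda\ge0$ along a sequence $\alpha\to0$.

If $\lambda\to0$ along a subsequence, then $(1+\lambda/\alpha)^2\to\int_0^1z<1$. This is impossible, because the closed set $\{w^2:\operatorname{Re}w\ge1\}$ meets the real axis only in $[1,\infty)$.

Otherwise $|\lambda|\ge c$, and

$$
1-e^{-\lambda}=\frac{\alpha^2\lambda\hat z}{(\lambda+\alpha)^2}\to0 .
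$$

Hence $\lambda-2\pi ik\to0$ for some integers $k\ne0$. By (27),

$$
\operatorname{Re}(\lambda\hat z)=\int_0^1z'(\theta)(1-\cos2\pi k\theta)\,d\theta+o(1).
$$

These integrals are positive and tend to $z_1-z_0$ as $|k|\to\infty$, so they are bounded below. Since $(\lambda+\alpha)^2=-4\pi^2k^2(1+o(1))$ and $\lambda\hat z$ is bounded, $1-e^{-\lambda}$ eventually has negative real part. This contradicts $\operatorname{Re}\lambda\ge0$. ∎

## Appendix B: Finite-time and ripple estimates

*Proof of Lemma 2.* Take $t=0$ and put $\delta'=\delta+1/N$. Let $W(t)$ be the number of spikes in $(0,t]$ divided by $N$, minus $t$.

While $\epsilon$ is small, each phase, lifted to $\mathbb R$, advances by $t+O(\int_0^t|\epsilon|)$. Hence $|W|\lesssim\delta'+\int_0^t|\epsilon|$. By (3), $|\epsilon|+|P-\alpha|\lesssim\delta+\sup_{[0,t]}|W|$. Gronwall's inequality bounds all these quantities by $C\delta'$ on $[0,4]$, which gives the claims on $D$ and $d_n$.

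Conversely, the definition of $d_n$ and (3) give $|\epsilon|\lesssim d_n+1/N$ on $[t_n,t_{n+N}]$. The neuron firing at $t_{n+j}$, $1\le j\le N$, therefore had phase $1-j/N+O(d_n+1/N)$ at time $t_n$. This bounds $D(t_n)$.

Finally, consider the time at which a lifted phase starting in $[-1,1)$ reaches 1. It is a continuous decreasing function of the starting point. By the variational equation and (8), its derivative has modulus at least $1/2$. So each of $h_0,\dots,h_{N-1}$ is at least half of the corresponding gap $\Delta_j$, and $S_0\le\mathcal S(0)+C$. ∎

*Proof of Lemma 3.* For $s\le t$, define $X(s,t)$ as $X$, with the integral and the sum restricted to $[s-1,t+1]$. We show that

$$
|q(s)-q^*(s-r)|\lesssim N^{-1/2}(1+t-s)\,X(s,t). \tag{28}
$$

Every $I_n$ meeting $[s,t]$ has $|y_n|\lesssim N^{3/2}X(s,t)$. Hence $q(s)-q^*(\phi(s))=y_nq^*(\phi(s))$ obeys (28).

The remaining difference $q^*(\phi(s))-q^*(s-r)$ is $O(N^{-2})$. It is also $O\big(N^{-1}|\int_{\max(s,0)}^tx|\big)$, since $\phi'=1+Tx$ for positive times and $\phi'=1$ for negative times.

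If some $I_n$ meeting $[s,t]$ has $|y_n|>1/2$, then $X(s,t)\ge cN^{-3/2}$, and the first bound gives (28).

Otherwise all these intervals have length at least $\tau/2$. On each of them with $n\geq0$,

$$
\sup_{I_n}|x_1|\le h_n^{-1/2}\|x_1\|_{L^2(I_n)}+\int_{I_n}|x-\alpha x_1|\lesssim N^{1/2}X(s,t).
$$

Since $x=\dot x_1+\alpha x_1$, the second bound now gives (28).

The kernels $K_2$ and $K_3$ are $O((1+t)e^{-\alpha t})$. The lemma therefore holds with

$$
\xi(t)=\sum_{j\ge2}e^{-\alpha j/2}X(t-j,t).
$$

Since $\|X(\cdot-j,\cdot)\|_\diamond\lesssim\sqrt j\,X$, we have $\|\xi\|_\diamond\lesssim X$. ∎
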